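\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\RS}{\widehat{\mathbb C}}
\newcommand{\Hq}{\mathbf H}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Herman quasicircles are limits of Herman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

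\begin{document}

\begin{abstract}
We prove that every invariant Herman quasicircle of a rational map with bounded type rotation number is a limit of Herman rings of rational maps of the same degree, as conjectured by Lim. Nothing is assumed about the critical points off the curve. The approximating maps are uniformly quasiconformally conjugate to the given map on each side of the curve. When no critical orbit crosses the curve, they are determined by the modulus of the ring. In that case the Douady--Ghys--Shishikura family converges, and the map is determined by its two halves and their relative position. The main tool is a uniform contraction of Teichm\"uller classes under the first crossing map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Degenerate Herman rings}

Let $f$ be a rational map and $\Hq$ an invariant Jordan curve on which $f$ is conjugate to an irrational rotation. If $\Hq$ does not lie in the closure of a Siegel disk or a Herman ring, it is called a \emph{Herman curve}, or a \emph{degenerate Herman ring}. If it is also a quasicircle, it is a \emph{Herman quasicircle}. We say that $\Hq$ is \emph{of bounded type} if the partial quotients of its rotation number are bounded.

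The classical examples are circles preserved by Blaschke products. In answer to a question of Eremenko, Yang \cite{Y} and Lim \cite{L1} found Herman curves of other kinds. Both obtained them by letting the modulus of a Herman ring tend to zero. Lim asked which Herman curves arise in this way \cite[\S1.2]{L1}, and conjectured that all Herman quasicircles of bounded type do \cite[\S1.2]{L2}.

He proved this for maps of the \emph{simplest configuration}, whose only critical points off $\Hq$ are two superattracting fixed points, one on each side. His proof combines a Thurston-type theorem of Wang \cite{W}, the \emph{a priori bounds} of \cite{L1}, and the absence of invariant line fields \cite{L2}. Each of these ingredients uses control of the critical orbits off the curve. We prove the conjecture without such control.

Denote the two sides of $\Hq$ by $Y^+$ and $Y^-$. Let $\Lambda^\pm$ be the set of points whose whole forward orbit lies in $Y^\pm$.

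\begin{definition}\label{def:opening}
An \emph{opening of $(f,\Hq)$ of modulus $t>0$} is a rational map $F$ together with two quasiconformal homeomorphisms $h^+,h^-$ of $\RS$ such that:
\begin{enumerate}
\item[(O1)] $h^+(\overline{Y^+})$ and $h^-(\overline{Y^-})$ are the two complementary components of an invariant Herman ring $\A$ of $F$ of modulus $t$;
\item[(O2)] $F\circ h^\pm=h^\pm\circ f$ on $\overline{Y^\pm}$;
\item[(O3)] for each $x\in\Hq$, the points $h^+(x)$ and $h^-(x)$ are the ends of a radial segment of $\A$;
\item[(O4)] $\bar\partial h^\pm=0$ almost everywhere on $\Lambda^\pm$.
\end{enumerate}
\end{definition}

By (O2) and (O3), the ring has the same rotation number as $\Hq$ and the same combinatorics, that is, the same positions and multiplicities of inner and outer critical points. Counting the preimages of a point of $h^+(Y^+)$ on each side shows that $\deg F=\deg f$.

\begin{thmx}[Opening Herman quasicircles]\label{A}
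Let $f$ be a rational map of degree $d\geq2$ with an invariant Herman quasicircle $\Hq$ of bounded type. There are $M>1$ and, for every sufficiently small $t>0$, an opening $(F_t,h_t^\pm)$ of modulus $t$ such that $h_t^\pm$ is $M$-quasiconformal. As $t\to0$,
\[
h_t^\pm\to\mathrm{id}\quad\text{and}\quad F_t\to f\qquad\text{uniformly on }\RS,
\]
and the closure of the Herman ring of $F_t$ tends to $\Hq$ in the Hausdorff metric.
\end{thmx}

Thus $f$ may have Cremer points, infinitely renormalizable parts, or critical orbits that accumulate on $\Hq$ or are dense in the sphere. The proof also applies to transcendental meromorphic functions and to maps defined only near the curve; see Theorem \ref{general}.

\subsection{Landing and rigidity}

Lim's conjecture also names a candidate family. Douady--Ghys surgery \cite{D,G} on the two sides of $\Hq$ gives two rational maps with Siegel disks. Shishikura's surgery \cite{Sh} joins these along a Herman ring of any modulus $t$; see \cite[\S7]{BF}. When the twist is chosen to satisfy (O3), the result is an opening. Indeed, the two surgeries change neither the map on $Y^\pm$, up to conjugacy, nor the complex structure on $\Lambda^\pm$. The conjecture predicts that this family converges to $f$ in moduli space.

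The surgeries involve choices. The next theorem gives a condition under which the choices do not matter. We call $(f,\Hq)$ \emph{split} if no critical point in one side of $\Hq$ has an iterate in the other side. Maps of the simplest configuration are split. So is every map whose critical orbits each stay on one side or eventually land on $\Hq$ without crossing it.

\begin{thmx}[Landing]\label{B}
In the setting of Theorem \ref{A}, suppose that $(f,\Hq)$ is split. Then any two openings of the same modulus are M\"obius conjugate. Consequently, however the surgeries are performed, the Douady--Ghys--Shishikura family satisfies $[F_t]\to[f]$ in $\mathrm{Rat}_d/\mathrm{PSL}_2(\C)$ as $t\to0$.
\end{thmx}

For general $f$ the choices can matter. Suppose that $f$ has an attracting cycle with non-zero multiplier that meets both sides. Its basin is disjoint from $\Lambda^\pm$. Changing the multiplier by a quasiconformal deformation on the basin gives a map $\tilde f$, not M\"obius conjugate to $f$, with the same openings as $f$. For such a map one can only ask for the existence of a convergent family, and Theorem \ref{A} provides one.

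The two theorems imply that a split map is determined by its halves.

\begin{corx}[Rigidity of weldings]\label{Cor}
Let $(f,\Hq)$ and $(\tilde f,\tilde\Hq)$ be as in Theorem \ref{A}, with $(f,\Hq)$ split. Suppose that $\chi^+$ and $\chi^-$ are quasiconformal homeomorphisms of $\RS$ that agree on $\Hq$ and satisfy
\[
\chi^\pm(Y^\pm)=\tilde Y^\pm,\qquad
\tilde f\circ\chi^\pm=\chi^\pm\circ f\ \text{ on }\overline{Y^\pm},\qquad
\bar\partial\chi^\pm=0\ \text{ a.e. on }\Lambda^\pm .
\]
Then $f$ and $\tilde f$ are M\"obius conjugate.
\end{corx}

Our results concern invariant curves, which is the setting of the precise form of the conjecture. For a curve of period $p$ they apply to $f^p$, and we do not claim that the resulting openings are $p$th iterates. Curves of unbounded type and the area of the Julia set are not treated.

\subsection{Outline}

Shishikura's surgery gives no bound on the dilatation as $t\to0$. An orbit may also cross the curve infinitely often, so small errors may accumulate. We therefore look for the complex structure of the opening as a fixed point, in Teichm\"uller space, of a composition of two operations.

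The first operation is pullback by the \emph{first crossing map}. After some preparation in Section \ref{s2}, we prove in Section \ref{s3} that a Beltrami differential invariant on one side of $\Hq$ is uniformly far from extremal on that side. In Section \ref{s4} we deduce that the pullback improves a slowly varying dilatation bound by a definite factor. This holds for arbitrarily large dilatations.

The second operation is the attachment of a thin annulus. In Section \ref{s5} we show that it multiplies the dilatation by at most $1+\varepsilon$ outside the annulus, where the old structure is forgotten. The gain exceeds the loss, and a degree argument gives a fixed point. Our dilatation bound is close to one away from $\Hq$, and this forces convergence. Theorem \ref{B} and Corollary \ref{Cor} are proved in Section \ref{s6}.

The fixed point formulation goes back to Thurston \cite{DH}. Proving contraction through geometric limits of quadratic differentials is an idea of McMullen \cite{M1,M2}. Lemma \ref{length-area} is a version, with variable dilatation, of the length-area inequalities of Reich and Strebel \cite{RS}. A related problem, the opening of parabolic points of geometrically finite maps, was solved by Cui and Tan \cite{CT}. The main results of \cite{L1,L2,W} are not used.

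\subsection{Notation}

We write $Y=Y^+\sqcup Y^-$ and normalize so that $0\in Y^+$ and $\infty\in Y^-$. The hyperbolic metric on either side, of curvature $-1$, is $d_Y$, and its balls are $\D_Y(p,r)$. For a Beltrami differential $\mu$ we put $K_\mu=(1+|\mu|)/(1-|\mu|)$. For a quadratic differential $q$ we put $\|q\|=\int|q|$. Unless stated otherwise, implicit constants depend only on $f$ and $\Hq$. We use standard facts about quasiconformal maps freely, including the removability of quasicircles.

\section{Iterates near the curve}\label{s2}

In Sections \ref{s2}--\ref{s5}, $f:U\to\RS$ is a holomorphic map on a domain $U\subset\RS$. We assume that $\Hq\subset U$ is an invariant Herman quasicircle with bounded type rotation number $\theta$. For such a map, this means that $\Hq$ is not in the closure of a domain on which $f$ is conformally conjugate to an irrational rotation.

\subsection{Combinatorial coordinates}

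Near a point $x\in\Hq$, the set $f^{-1}(\Hq)$ cuts $Y^\pm$ into $2d^\pm(x)-1$ sectors. They are mapped alternately into $Y^\pm$ and $Y^\mp$, starting and ending with $Y^\pm$. We need two known results. The first is the trichotomy of \cite[\S2.2]{L2}, a consequence of Herman's linearization theorem. The second is due to Petersen \cite{P}; see also \cite[\S2.3]{L2}.

\begin{theorem}\label{known}
\begin{enumerate}
\item There are points $c^+,c^-\in\Hq$ with $d^\pm(c^\pm)\geq2$.
\item There is a quasiconformal map $\zeta:\C^*\to\C/\Z$ with $\zeta(\Hq)=\R/\Z$ such that $\zeta\circ f=\zeta+\theta$ on $\Hq$.
\end{enumerate}
\end{theorem}

We orient $\Hq$ so that $\im\zeta>0$ on $Y^+$. For $x\in\Hq$, let $D(x,r)$ be the preimage under $\zeta$ of the round disk of radius $r$ about $\zeta(x)$, and let $I(x,r)=D(x,r)\cap\Hq$. Since $\zeta$ is quasisymmetric near $\Hq$, these disks have bounded shape.

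Fix a small $r_0>0$ with the following property. For $x\in\Hq$, the component of $f^{-1}(D(f(x),r_0))$ containing $x$ is compactly contained in $U$, and all its critical points lie on $\Hq$.

Since $\theta$ has bounded type, there is a constant $A$ such that, on $\Hq$:
\begin{enumerate}
\item[(a)] any orbit segment of length at least $A/r$ meets every arc $I(x,r)$;
\item[(b)] an orbit segment of length $n$ has at most $1+Anr$ points in $I(x,r)$.
\end{enumerate}

\subsection{Returns at every scale}

The next lemma is a variant of the approximate rotations of \cite[\S3]{M3} and \cite[\S2.3]{L2}. We give a proof that ignores all critical orbits off $\Hq$. The summation of errors follows the idea of the almost Schwarz lemma of \cite{dFdM}.

\begin{lemma}\label{control}
For every $L\geq1$ there is $\varepsilon\in(0,1)$ such that, for $x\in\Hq$, $r\leq r_0/2$ and $0\leq n\leq L/r$, the map $f^n$ is defined on $D(x,\varepsilon r)$ and sends it into $D(f^n(x),r)$.
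\end{lemma}

\begin{proof}
Locally $f$ is a power of a univalent map, up to an additive constant. Hence $\diam f(D(x,s))=O(\diam f(I(x,s)))$ for small $s$. Since $f(I(x,s))=I(f(x),s)$, quasisymmetry gives
\begin{equation}\label{onestep}
f(D(x,s))\subset D(f(x),Cs).
\end{equation}
Write $x_j=f^j(x)$ and $I_j=I(x_j,r)$.

\begin{claim}
If $I_0,\dots,I_{n-1}$ contain no critical point, then $f^n(D(x,s))\subset D(x_n,Cs)$ for all $s\leq r/C$, with $C$ independent of $x$, $r$ and $n$.
\end{claim}

By (a) we have $n=O(1/r)$. By (b) the arcs $I_0,\dots,I_n$ then have bounded overlap. Let $G_j$ be the Green function, with pole $x_j$, of the simply connected domain $\Omega_j=\RS\setminus(\Hq\setminus I_j)$.

By Koebe's theorem and quasisymmetry, $G_j=O(1)$ outside $D(x_j,r/2)$. On $D(x_j,r/2)\cap Y^\pm$, the harmonic measure $\omega(\cdot,I_j,Y^\pm)$ is bounded below. The maximum principle therefore gives $G_j=O(\omega(\cdot,I_j,Y^\pm))$ on $Y^\pm\setminus D(x_j,r/2)$. The Poisson kernel at points of $I_j$ is bounded outside $D(x_j,r_0)$. So outside that disk,
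\[
G_j\leq\delta_j:=C\bigl(\omega(0,I_j,Y^+)+\omega(\infty,I_j,Y^-)\bigr).
\]
Bounded overlap gives $\sum_j\delta_j=O(1)$.

The slit disk $D(x_j,r_0)\cap\Omega_j$ is simply connected. By the choice of $r_0$ and the hypothesis of the claim, it carries a branch $\beta_j$ of $f^{-1}$ sending $x_j$ to $x_{j-1}$. This branch takes values in $\Omega_{j-1}$. The Schwarz lemma, applied on $\{G_j>\delta_j\}$, gives
\[
G_{j-1}\circ\beta_j\geq G_j-\delta_j .
\]
Thus $\beta_1\circ\dots\circ\beta_n$ is defined on $\{G_n>\delta_0+\dots+\delta_n\}$, with values in $D(x,r_0)$. This set contains $D(x_n,r/C')$ for some $C'=O(1)$.

In the coordinate $\zeta$, the composition is a uniformly quasiconformal embedding and is a translation on the real diameter. It is uniformly quasisymmetric on the disk of half the radius, and the claim follows.

In general, (b) bounds, in terms of $L$, the number of times $j<n$ at which $I_j$ contains a critical point. Apply \eqref{onestep} at those times and the claim between them.
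\end{proof}

\begin{corollary}\label{returns}
There is $\varepsilon\in(0,1)$ such that for every $y\in\Hq$ and $r\leq r_0/2$ there are $a\in I(y,r)$ and $0\leq j<n$ with
\[
f^j(a)=c^+\qquad\text{and}\qquad f^n(D(a,\varepsilon r))\subset D(y,2r).
\]
\end{corollary}

\begin{proof}
By (a), both the backward and the forward orbit of $c^+$ on $\Hq$ enter $I(y,r)$ in time $O(1/r)$. Apply Lemma \ref{control}.
\end{proof}

\section{Uniform cancellation}\label{s3}

Let $\mu$ be a measurable Beltrami differential on $\RS$ with $|\mu|\leq1$. We call $\mu$ \emph{invariant on $Y^\pm$} if $f^*\mu=\mu$ almost everywhere on $Y^\pm\cap U$. For a holomorphic quadratic differential $q\not\equiv0$, define the \emph{defect}
\[
e(\mu,q)=\frac12\Bigl(1-\re\frac{\mu q}{|q|}\Bigr)\in[0,1].
\]
It vanishes exactly where $\mu=\bar q/|q|$. The goal of this section is to show that invariance forces a definite average defect.

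\begin{proposition}[Uniform cancellation]\label{cancel}
There is $\gamma\in(0,1)$ with the following property. Let $\mu$ be invariant on $Y^\pm$, and let $q\not\equiv0$ be an integrable holomorphic quadratic differential on $Y^\pm$. Let $\rho>0$ be a bounded measurable function with $|\log\rho(z)-\log\rho(z')|\leq1+d_Y(z,z')$. Then
\[
\int_{Y^\pm}\rho\,e(\mu,q)\,|q|\ \geq\ \gamma\int_{Y^\pm}\rho\,|q|.
\]
\end{proposition}

\begin{proof}
By symmetry we consider $Y^+$. Suppose that the statement fails. Then there are $\mu_k,q_k,\rho_k$ with $\int\rho_k|q_k|=1$ and $\int\rho_ke_k|q_k|\leq1/k$, where $e_k=e(\mu_k,q_k)$.

\smallskip\noindent\textbf{Step 1: base points.}
Integrate each side of the following inequality over $p\in Y^+$ with respect to hyperbolic area:
\[
\int_{Y^+}\exp(-2d_Y(\cdot,p))\,(1+ke_k)\,\rho_k|q_k|\ \leq\ C\int_{\D_Y(p,1)}\rho_k|q_k| .
\]
By Fubini's theorem, for a large absolute constant $C$ the inequality holds at some point $p=p_k$. Multiply $q_k$ by a positive constant so that $\int_{\D_Y(p_k,1)}|q_k|=1$. The hypothesis on $\rho_k$ then gives, for every $s>0$,
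\begin{equation}\label{local}
\int_{\D_Y(p_k,s)}(1+ke_k)|q_k|\leq C(s).
\end{equation}

\smallskip\noindent\textbf{Step 2: a geometric limit.}
We pass to subsequences freely. Suppose first that $p_k$ approaches $\Hq$. Write $\zeta(p_k)=\zeta(x_k)+ir_k$ with $x_k\in\Hq$, and let $A_k$ be the affine map sending $x_k,p_k$ to $0,i$. The maps
\[
w\mapsto A_k\circ\zeta^{-1}(\zeta(x_k)+r_kw)
\]
converge to a quasiconformal map $\Psi:\C\to\C$. Let $\Hq_\infty=\Psi(\R)$, and let $Y_\infty$ be the image of the upper half-plane. Let $D_\infty(y,s)$ denote the image of the round disk of radius $s$ about $\Psi^{-1}(y)$.

If $p_k$ stays in a compact subset of $Y^+$, we do not rescale. In that case put $A_k=\mathrm{id}$, $r_k=1$, $\Hq_\infty=\Hq$, $Y_\infty=Y^+$ and $D_\infty=D$.

Transport $\mu_k$, $q_k$ and $Y^\pm$ by $A_k$. By \eqref{local} and the normalization, $q_k$ converges locally uniformly to a holomorphic differential $q\not\equiv0$ on $Y_\infty$. Moreover,
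\begin{equation}\label{inmeasure}
\mu_k\to\bar q/|q|\quad\text{in measure on compact subsets of }Y_\infty .
\end{equation}

\smallskip\noindent\textbf{Step 3: limits of return maps.}

\begin{claim}
For every $y\in\Hq_\infty$ and small $s>0$, there are $a\in\Hq_\infty$, a disk $D=D_\infty(a,\varepsilon s)\subset D_\infty(y,3s)$, and a non-constant holomorphic map $g:D\to D_\infty(y,3s)$ with the following properties. Put $S=D\cap Y_\infty\cap g^{-1}(Y_\infty)$.
\begin{enumerate}
\item[(i)] $g'(a)=0$.
\item[(ii)] $g^*q$ is a positive constant multiple of $q$ on some component $S_0$ of $S$.
\item[(iii)] $S\neq D\cap Y_\infty$.
\end{enumerate}
\end{claim}

Apply Corollary \ref{returns} at scale $sr_k$ about the point of $\Hq$ corresponding to $y$. The rescaled iterates $g_k=A_k\circ f^{n_k}\circ A_k^{-1}$ are locally bounded on a limiting disk $D$. They converge to a map $g$ satisfying (i). In the coordinate $\Psi^{-1}$, the map $g$ is a translation on the real diameter, so it is not constant.

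Let $b\in D\cap\Hq_\infty$ with $g'(b)\neq0$. For large $k$, the map $g_k$ is univalent on a fixed neighborhood of $b$. On a smaller fixed neighborhood, it sends no point off the curve to the curve. The same is then true of all the intermediate iterates. These preserve the orientation of $\Hq$, so \emph{they all preserve the two sides near $b$}.

It follows that $g_k^*\mu_k=\mu_k$ on the positive side near $b$. By \eqref{inmeasure}, the meromorphic function $g^*q/q$ is positive there, hence constant. Analytic continuation gives (ii).

For (iii), choose a smaller concentric disk $D'$ whose boundary contains no critical point of $g$. The orbit of the center passes through $c^+$. Hence the open set
\[
Z_k=\{z\in D'\cap Y^+:g_k(z)\in Y^-\}
\]
is non-empty. A component of $Z_k$ compactly contained in $D'$ would be mapped properly onto $Y^-$. This is impossible, because the image lies in a disk $D(\cdot,2sr_k)$. So $\overline{Z_k}$ meets $\partial D'$.

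In the limit we obtain $z\in\partial D'\cap\overline{Y_\infty}$ with $g(z)\notin Y_\infty$. Since $g'(z)\neq0$ and the maps $g_k$ do not preserve sides near $z$, this point is not on $\Hq_\infty$. This proves the claim.

\smallskip\noindent\textbf{Step 4: the contradiction.}
Take one map $g$ from the claim. The half-disk $D\cap Y_\infty$ is connected, so by (iii) it contains a boundary point $b$ of $S_0$. We have $g(b)\in\Hq_\infty$. Near $b$, the set $S_0$ contains a sector of $g^{-1}(Y_\infty)$. Moving $b$ along a side of this sector, we may assume that $g'(b)\neq0$.

Now $q$ is holomorphic on a full neighborhood of $b$. By (ii), $q$ therefore extends holomorphically across $\Hq_\infty$ near $g(b)$. Choose a disk $D_\infty(y,3s)$ centered on $\Hq_\infty$ on which the extension is defined and has no zeros.

Apply the claim again, to this disk. The new map $g$ satisfies $g^*q=\mathrm{const}\cdot q$ on an open set, hence on all of its domain. At the critical point $a$ the left side vanishes and the right side does not. This is a contradiction.
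\end{proof}

\section{Contraction by the first crossing map}\label{s4}

\subsection{Teichm\"uller classes}

Fix a set $X_0\subset\Hq$ of three points. Let $\mu$ be a Beltrami differential on $Y$ with $\|\mu\|_\infty<1$. Denote by $w^\mu$ the pair of quasiconformal maps $Y^\pm\to\D$ with coefficient $\mu$ that send $X_0$ to fixed triples on $\partial\D$. We write $\mu\sim\mu'$ if both maps in $w^\mu$ have the same boundary values as those in $w^{\mu'}$.

For a finite set $X\subset\Hq$ strictly containing $X_0$, let $[\mu]_X$ be the restriction of $w^\mu$ to $X$. These restrictions form the Teichm\"uller space $T_X$ of the pair of polygons $(Y^\pm,X)$. We identify $T_X$ with $\R^{2(|X|-3)}$ so that $[0]_X=0$. If $\mu_n\to\mu$ almost everywhere with uniformly bounded dilatation, then $[\mu_n]_X\to[\mu]_X$.

A \emph{weight} is a function $W:Y\to(1,\infty)$ that takes finitely many values and is locally constant off a closed null set. Put
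\[
\M(W)=\{\mu:K_\mu\leq W\text{ a.e.}\}.
\]
The family $\{w^\mu:\mu\in\M(W)\}$ is compact for uniform convergence.

Consider pairs $q=(q^+,q^-)$ of holomorphic quadratic differentials on $Y^\pm$. We require that, in Riemann coordinates, they are real along the boundary and have at most simple poles, all at $X$. Let $\B_X$ be the set of such pairs with $\|q^\pm\|\leq1$. It is a closed ball of the same dimension as $T_X$. Define
\[
\nu_W(q)=\|q^\pm\|\,\frac{W-1}{W+1}\,\frac{\overline{q^\pm}}{|q^\pm|}\quad\text{on }Y^\pm .
\]
Then $\nu_W(q)\in\M(W)$, and $q\mapsto[\nu_W(q)]_X$ is continuous. When $W$ is constant, this map is injective by Teichm\"uller's uniqueness theorem for polygons.

If $q\in\partial\B_X$, then $q$ has norm one on at least one side. In the estimates below we work on such a side and drop the sign.

\begin{lemma}\label{length-area}
Suppose that $q\in\partial\B_X$ and $[\mu]_X=[\nu_W(q)]_X$. Put $\psi=(w^{\nu_W(q)})^{-1}\circ w^\mu$. Then
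\[
1\leq\int\frac{\Delta_\mu}{W\circ\psi}\,|q|,\qquad\text{where}\qquad
\Delta_\mu=\frac{\bigl|1+\mu q/|q|\bigr|^2}{1-|\mu|^2}\leq K_\mu .
\]
\end{lemma}

\begin{proof}
Use natural coordinates $x+iy$ of $q$ in the source and in the target of $\psi$. Almost every horizontal trajectory is a cross-cut of the polygon. It doubles to a closed trajectory on the sphere punctured at $X$. Such a trajectory minimizes $\int|dx|$ in its free homotopy class \cite[\S24]{St2}. Since $\psi$ fixes $X$, its double is isotopic to the identity relative to $X$. Integrating over the trajectories gives
\[
1\leq\int|\partial_x\re\psi|\,|q| .
\]

The derivative of $w^{\nu_W(q)}$ is a similarity composed with the horizontal stretch by $W$. Also $|\partial_xw^\mu|^2=\Delta_\mu\operatorname{Jac}w^\mu$. The chain rule therefore gives
\[
|\partial_x\re\psi|^2\leq\frac{\Delta_\mu}{W\circ\psi}\,\operatorname{Jac}\psi .
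\]
Since $\int\operatorname{Jac}\psi\,|q|=1$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{degree}
Let $P_s:\B_X\to T_X$, $0\leq s\leq1$, be a homotopy with $P_0\equiv0$. Suppose that $P_s(q)\neq[\nu_W(q)]_X$ for all $s$ and all $q\in\partial\B_X$. Then $P_1(q)=[\nu_W(q)]_X$ for some $q\in\B_X$.
\end{lemma}

\begin{proof}
Lemma \ref{length-area} with $\mu=0$ shows that $[\nu_W(q)]_X\neq0$ on $\partial\B_X$, for every weight $W$. Deforming $W$ linearly to a constant, we see that $q\mapsto[\nu_W(q)]_X$ has degree $\pm1$ at $0$. By hypothesis, so does $q\mapsto[\nu_W(q)]_X-P_1(q)$.
\end{proof}

\subsection{The first crossing map}

Let $B^\pm$ be the open set of points $z$ for which there is $n\geq1$ with
\[
z,f(z),\dots,f^{n-1}(z)\in Y^\pm\qquad\text{and}\qquad f^n(z)\in Y^\mp .
\]
Put $B=B^+\cup B^-$. The \emph{first crossing map} $R:B\to Y$ is defined by $R(z)=f^n(z)$. For a Beltrami differential $\nu$ on $Y$, let $R^*\nu$ be its pullback, extended by zero on $Y\setminus B$. For either sign,
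\begin{equation}\label{invariant}
\text{the differential equal to $R^*\nu$ on $Y^\pm$ and to $\nu$ on $Y^\mp$ is invariant on $Y^\pm$.}
\end{equation}

Let $\gamma$ be the constant of Proposition \ref{cancel}. For a weight $W$, put
\[
W'=W-\tfrac\gamma2(W-1).
\]

\begin{proposition}[Contraction]\label{contraction}
Let $M\geq2$ and $0<\delta<1$, and put $\vartheta=1-\gamma\delta/8$. There is a weight $W$ with $1+\delta\leq W\leq M$ and the following properties.
\begin{enumerate}
\item $W=1+\delta$ on $\D_Y(0,1/\delta)\cup\D_Y(\infty,1/\delta)$, and $W=M$ outside a compact subset of $Y$.
\item If $\mu\in\M(\vartheta W)$, then $[\mu]_X\neq[\nu_W(q)]_X$ for all $X$ and all $q\in\partial\B_X$.
\item If $\nu\in\M(W)$, then $R^*\nu\sim\mu$ for some $\mu\in\M(W')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\delta/2)$ so small that
\begin{equation}\label{eta}
M\eta+(1+\eta)^2\vartheta<1 .
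\end{equation}
Choose numbers $1+\delta=W_0<W_1<\dots<W_N=M$ with $W_{i+1}\leq(1+\eta)W_i$.

We construct compact sets $L_0\subset\dots\subset L_{N-1}$. Each is the union of two closed hyperbolic disks of equal radius about $0$ and $\infty$. The first radius is $1/\delta$. Given $L_i$, increase the radius by at least one, and by so much that:
\begin{itemize}
\item every $M^2$-quasiconformal self-homeomorphism of $Y^\pm$ fixing $X_0$ sends $L_i\cap Y^\pm$ into $L_{i+1}$;
\item the set $\{z\in L_i\cap B:R(z)\notin L_{i+1}\}$ has $|q|$-measure at most $\eta/N$, for every holomorphic $q$ with $\|q\|\leq1$.
\end{itemize}
The first condition can be met by compactness. The second can be met because these $q$ are uniformly bounded on $L_i$, while the set in question decreases to the empty set as the radius grows.

Put $L_{-1}=\emptyset$, $L_N=Y$, and $W=W_i$ on $L_i\setminus L_{i-1}$. Then (1) holds. Apply the first condition to the inverse of an $M^2$-quasiconformal map $\psi$ fixing $X_0$. It gives
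\begin{equation}\label{slow}
W\leq(1+\eta)\,W\circ\psi\qquad\text{and}\qquad W'\leq(1+\eta)\,W'\circ\psi .
\end{equation}
If (2) failed, Lemma \ref{length-area} would give $1\leq(1+\eta)\vartheta$, contrary to \eqref{eta}.

\begin{claim}
If $\nu\in\M(W)$ and $q\in\partial\B_X$, then $[R^*\nu]_X\neq[\nu_{W'}(q)]_X$.
\end{claim}

Suppose otherwise, and put $\mu=R^*\nu$. Write $\nu=\frac{W-1}{W+1}\,\xi$ with $|\xi|\leq1$, and let $e=e(R^*\xi,q)$.

At a point of $B$, put $K=W\circ R$ and $k=(K-1)/(K+1)$. Then $|\mu|\leq k$ and $\re(\mu q/|q|)=k(1-2e)$. Hence either $\Delta_\mu\leq1$, or
\[
\Delta_\mu-1=\frac{2|\mu|^2+2k(1-2e)}{1-|\mu|^2}\leq(K-1)\Bigl(1-\frac{2e}{1+k}\Bigr).
\]
In both cases $\Delta_\mu\leq e+(1-e)K$. Off $B$ we have $\Delta_\mu=1$. By the second condition on the sets $L_i$, it follows that
\[
\Delta_\mu\leq(1+\eta)\bigl(e+(1-e)W\bigr)
\]
outside a set of $|q|$-measure at most $\eta$. On that set, $\Delta_\mu\leq M$.

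Put $\rho=(W-1)/W'$. Then $\rho\geq\delta/2$, and
\[
\frac{e+(1-e)W}{W'}=1+\rho\Bigl(\frac\gamma2-e\Bigr).
\]
Lemma \ref{length-area} for the weight $W'$, together with \eqref{slow}, now gives
\[
1\leq M\eta+(1+\eta)^2\Bigl(1+\int\rho\Bigl(\frac\gamma2-e\Bigr)|q|\Bigr).
\]

The function $\rho$ changes by a factor of at most $2$ from one layer to the next, and the layers have width at least one. So Proposition \ref{cancel} applies, by \eqref{invariant}. It shows that the integral is at most $-\frac\gamma2\int\rho|q|\leq-\gamma\delta/4$. This contradicts \eqref{eta} and proves the claim.

To prove (3), apply Lemma \ref{degree} with the weight $W'$ and $P_s\equiv[R^*(s\nu)]_X$. By the claim, we obtain $\mu_X\in\M(W')$ with $[\mu_X]_X=[R^*\nu]_X$. Let $X$ increase to a dense subset of $\Hq$, and take a limit of the maps $w^{\mu_X}$.
\end{proof}

\section{Opening the curve}\label{s5}

\subsection{Attaching a thin annulus}

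Let $A_t=\{w\in\C/\Z:-t\leq\im w\leq0\}$. Form a sphere $S_t$ from the disjoint union of $\overline{Y^+}$, $A_t$ and $\overline{Y^-}$ by gluing
\[
x\in\partial Y^+\ \text{ to }\ x^+:=\zeta(x),\qquad
x\in\partial Y^-\ \text{ to }\ x^-:=\zeta(x)-it .
\]
The map $\zeta$ supplies quasiconformal charts across the two seams. Thus a Beltrami differential $\mu$ on $Y$, together with the standard structure on $A_t$, defines a Riemann sphere $S_t(\mu)$. In it the seams are quasicircles.

The order of the quantifiers in the next lemma is essential.

\begin{lemma}\label{graft}
For every $\varepsilon>0$ there is $C_\varepsilon\geq1$ such that, for all $t<1/3$, there are quasiconformal homeomorphisms $\iota_t:\overline{Y^\pm}\to\overline{Y^\pm}\cup A_t\subset S_t$ with the following properties.
\begin{enumerate}
\item $\iota_t(x)=x^\mp$ for $x\in\Hq$.
\item The dilatation of $\iota_t$ is at most $1+\varepsilon$ on $\iota_t^{-1}(Y^\pm)$, and at most $C_\varepsilon$ on $\iota_t^{-1}(A_t)$.
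\item As $t\to0$, the map $j_t=\iota_t^{-1}|_{\overline{Y^\pm}}$ tends uniformly to the identity. It equals the identity on any given compact subset of $Y^\pm$ once $t$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we consider $Y^+$. Identify $Y^+\setminus\{0\}$ conformally with the upper half of $\C/\Z$. In this coordinate, the boundary values of $\zeta$ lift to a quasisymmetric homeomorphism $\varphi$ of $\R$.

Put $m=\lceil1/t\rceil$, $x_i=\varphi^{-1}(i/m)$ and $\ell_i=x_{i+1}-x_i$. Consecutive lengths $\ell_i$ are comparable, and $\ell=\max\ell_i\to0$ as $t\to0$. For a small constant $\eta$, let $u$ be the piecewise linear function with $u(x_i)=\eta\ell_i$. Its Lipschitz constant is $O(\eta)$. Define
\[
j_t(x+iy)=x+iy+i\,u(x)\max\{0,1-y/\ell\}.
\]
This is a homeomorphism onto $\{y\geq u(x)\}$, and its derivative is within $O(\eta)$ of the identity. Fix $\eta=\eta(\varepsilon)$ so that $j_t$ is $(1+\varepsilon)$-quasiconformal. Put $\iota_t=j_t^{-1}$ on $\{y\geq u(x)\}$.

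It remains to map the strip $\{0\leq y\leq u(x)\}$ onto $A_t$. The boundary values must be $\varphi(x)$ on the top and $\varphi(x)-it$ on the bottom. Let $p$ be the piecewise linear function with $p(x_i)=i$. The map
\[
x+iy\mapsto p(x)+iy/u(x)
\]
sends the strip onto $\Sigma=\{0\leq\im w\leq1\}$ with dilatation $O(1/\eta)$.

The homeomorphism $\phi=m\,\varphi\circ p^{-1}$ fixes the integers and commutes with translation by $m$. It is uniformly quasisymmetric on intervals of bounded length. Hence the map
\[
\pm\exp(\pi x)\mapsto\pm\exp(\pi\phi(x))
\]
extends to a uniformly quasisymmetric homeomorphism of $\R$ fixing $0$. This homeomorphism commutes with multiplication by $\exp(\pi m)$, and so does its Beurling--Ahlfors extension.

Lifting the extension by $w\mapsto\exp(\pi w)$ gives a uniformly quasiconformal self-map of $\Sigma/m\Z$ with boundary values $\phi$ on both sides. Finally, the map $x+iy\mapsto x/m+it(y-1)$ sends $\Sigma/m\Z$ onto $A_t$ with dilatation at most $2$. The composition of the three maps completes $\iota_t$.
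\end{proof}

\subsection{A fixed point}

From now on, fix
\[
\varepsilon=\gamma/8\qquad\text{and}\qquad M=2C_\varepsilon .
\]
For a Beltrami differential $\mu$ on $Y$, let $\mathcal G_t\mu$ be the Beltrami coefficient on $Y$ of the two maps $\iota_t:Y^\pm\to S_t(\mu)$. If $\mu\sim\mu'$, then $\mathcal G_t\mu\sim\mathcal G_t\mu'$. Indeed, a quasiconformal map that fixes $\Hq$ pointwise extends by the identity over $A_t$. Define
\[
T_t\nu=\mathcal G_t(R^*\nu).
\]

\begin{proposition}\label{fixed}
Let $0<\delta<1$, and let $W$ be the weight given by Proposition \ref{contraction}. For every sufficiently small $t$ there is $\nu\in\M(W)$ with $\nu\sim T_t\nu$.
\end{proposition}

\begin{proof}
Take $t$ so small that $\iota_t$ is the identity on a compact set $L$ outside which $W=M$. We first check that
\begin{equation}\label{gain}
\mathcal G_t(\M(W'))\subset\M(\vartheta W).
\end{equation}
On $L$ we have $W'\leq(1-\gamma\delta/4)W\leq\vartheta W$. Outside $L$ we have $W'\leq(1-\gamma/4)M$. So there the dilatation of $\mathcal G_t\mu$, for $\mu\in\M(W')$, is at most
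\[
\max\bigl\{(1+\gamma/8)(1-\gamma/4)M,\ M/2\bigr\}\leq\vartheta M .
\]
This proves \eqref{gain}. By Proposition \ref{contraction}(3), for every $\nu\in\M(W)$ the differential $T_t\nu$ is equivalent to an element of $\M(\vartheta W)$. By \eqref{gain}, $T_t(0)$ itself belongs to $\M(\vartheta W)$.

Fix $X$, and consider the homotopy
\[
P_s(q)=
\begin{cases}
[\,2s\,T_t(0)\,]_X,&0\leq s\leq1/2,\\
[\,T_t((2s-1)\nu_W(q))\,]_X,&1/2\leq s\leq1.
\end{cases}
\]
It is continuous because $T_t$ preserves almost everywhere convergence. By Proposition \ref{contraction}(2), it satisfies the hypothesis of Lemma \ref{degree}. Hence there is $\nu_X\in\M(W)$ with $[\nu_X]_X=[T_t\nu_X]_X$.

Let $X$ increase to a dense subset of $\Hq$. Along a subsequence, $w^{\nu_X}\to w^\nu$ with $\nu\in\M(W)$, and $w^{T_t\nu_X}\to w$ for some quasiconformal $w$. The two limits have the same boundary values. It remains to show that the coefficient of $w$ is $T_t\nu$.

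On the open set $O=\iota_t^{-1}(B)$, the map $w^{\nu_X}\circ R\circ\iota_t$ is holomorphic in the coordinate $w^{T_t\nu_X}$. This property passes to the limit, so the coefficient of $w$ is $T_t\nu$ on $O$. Off $O$, the coefficient $T_t\nu_X$ equals $T_t\nu$ for every $X$. There the Beltrami equation passes to the limit by weak $L^2$ convergence of derivatives.
\end{proof}

\subsection{The approximating maps}

We prove a statement that does not require $f$ to be rational.

\begin{theorem}\label{general}
Let $f:U\to\RS$ be holomorphic, with an invariant Herman quasicircle $\Hq$ of bounded type. For all small $t$ there are $M$-quasiconformal maps $h_t^\pm$ of $\RS$, tending uniformly to the identity as $t\to0$, with the following properties. The sets $h_t^+(\overline{Y^+})$ and $h_t^-(\overline{Y^-})$ are the complementary components of an annulus $\A_t$ of modulus $t$. There is a holomorphic map $F_t$ on
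\[
h_t^+(U\cap\overline{Y^+})\ \cup\ \A_t\ \cup\ h_t^-(U\cap\overline{Y^-})
\]
that is conformally conjugate to the rotation by $\theta$ on $\A_t$. Conditions \textup{(O2)--(O4)} hold wherever they are defined.
\end{theorem}

\begin{proof}
The constant $M$ does not depend on $\delta$. Letting $\delta\to0$ slowly with $t$ in Proposition \ref{fixed}, we obtain differentials $\nu_t\sim T_t\nu_t$ with
\[
K_{\nu_t}\leq M\qquad\text{and}\qquad\nu_t\to0\ \text{ locally uniformly on }Y .
\]
Then $R^*\nu_t$ satisfies the same bound, and tends to zero almost everywhere.

Put $\psi_t=(w^{T_t\nu_t})^{-1}\circ w^{\nu_t}$. This map is the identity on $\Hq$, is uniformly quasiconformal, and pulls $T_t\nu_t$ back to $\nu_t$. Define
\[
h_t^\pm:\RS\to S_t(R^*\nu_t),\qquad
h_t^\pm=
\begin{cases}
\text{the inclusion}&\text{on }\overline{Y^\pm},\\
\iota_t\circ\psi_t&\text{on }\overline{Y^\mp}.
\end{cases}
\]
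Both formulas send $x\in\Hq$ to $x^\pm$, so $h_t^\pm$ is a homeomorphism. Its Beltrami coefficient is $R^*\nu_t$ on $Y^\pm$ and $\nu_t$ on $Y^\mp$. In particular, it is $M$-quasiconformal and satisfies (O3) and (O4).

Let $\A_t$ be the interior of $A_t$. Define
\[
F_t=
\begin{cases}
h_t^\pm\circ f\circ(h_t^\pm)^{-1}&\text{on }h_t^\pm(U\cap\overline{Y^\pm}),\\
w\mapsto w+\theta&\text{on }A_t .
\end{cases}
\]
The formulas agree on the seams. By \eqref{invariant}, $F_t$ is holomorphic off the seams. The seams are quasicircles, so $F_t$ is holomorphic across them as well.

Identify $S_t(R^*\nu_t)$ with $\RS$ so that $h_t^+$ fixes $X_0$. The coefficient of $h_t^+$ is uniformly bounded away from one and tends to zero almost everywhere. Hence $h_t^+\to\mathrm{id}$.

For $x\in\Hq$ we have $h_t^-(x)=h_t^+\circ\psi_t^{-1}\circ j_t(x)$, where $j_t$ and $\psi_t$ are taken on $\overline{Y^-}$. Here $j_t(x)\to x$, and the maps $\psi_t^{-1}$ are equicontinuous and fix $x$. Thus $h_t^-(x)\to x$. The coefficient of $h_t^-$ also tends to zero almost everywhere, so $h_t^-\to\mathrm{id}$.
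\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $U=\RS$ in Theorem \ref{general}. Then $F_t$ is rational. The number $n^\pm$ of preimages in $Y^\pm$ of a point of $Y^+$ under $f$, counted with multiplicity, does not depend on the point. Both $(h_t^+)^{-1}$ and $(h_t^-)^{-1}$ send $h_t^+(Y^+)$ into $Y^+$. Hence $\deg F_t=n^++n^-=d$.

The annulus $\A_t$ lies in an invariant rotation domain of $F_t$. Suppose that this domain meets the seam $h_t^\pm(\Hq)$. Then it contains the closure of an orbit on the seam, which is the whole seam. This is impossible, because $F_t$ is not locally injective at $h_t^\pm(c^\pm)$. So $\A_t$ is a Herman ring, and $(F_t,h_t^\pm)$ is an opening.

Since $h_t^\pm\to\mathrm{id}$, we have $\overline{\A_t}\to\Hq$, and $F_t\to f$ locally uniformly on $Y$. The maps $F_t$ and $f$ have the same degree. Therefore no zero and pole cancel in the limit, and the convergence is uniform on $\RS$.
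\end{proof}

\section{Landing and rigidity}\label{s6}

In this section $f$ is rational and $(f,\Hq)$ is split. Each component of $B^\pm$ is a component of some $f^{-n}(Y^\mp)$. Since $B$ contains no critical point of $f$, the map $R$ sends each such component conformally onto $Y^\mp$.

We use two classical facts; see \cite{GL}.
\begin{itemize}
\item \emph{The gluing lemma of Bers and Rickman.} Suppose that a homeomorphism of $\RS$ is quasiconformal on an open set and is the identity off that set. Then it is quasiconformal, and it is conformal almost everywhere off the set.
\item \emph{Strebel's frame mapping theorem} \cite{St1}, in the following special case. Suppose that a boundary homeomorphism between disks has a quasiconformal extension that is conformal near the boundary. Then its extremal extension is unique and has constant dilatation almost everywhere.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}]
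Let $(F,h^\pm)$ and $(\tilde F,\tilde h^\pm)$ be openings of the same modulus, with rings $\A$ and $\tilde\A$. Put
\[
\chi^\pm=\tilde h^\pm\circ(h^\pm)^{-1},\qquad
E^\pm=h^\pm(Y^\pm),\qquad
\hat E^\pm=h^\mp(Y^\pm)=\RS\setminus\overline{E^\mp}.
\]
Let $k^\pm$ be the least dilatation of a quasiconformal homeomorphism $E^\pm\to\chi^\pm(E^\pm)$ with the boundary values of $\chi^\pm$. Let $\hat k^\pm$ be the least dilatation of one $\hat E^\pm\to\chi^\mp(\hat E^\pm)$ with the boundary values of $\chi^\mp$.

\smallskip\noindent\textbf{Step 1: $k^\pm\leq\hat k^\mp$.}
Write an extremal map on $\hat E^-$ as $\tilde h^+\circ\psi\circ(h^+)^{-1}$. Here $\psi$ is a quasiconformal self-map of $Y^-$ that is the identity on $\Hq$. Extend $\psi$ by $R^{-1}\circ\psi\circ R$ on each component of $B^+$, and by the identity elsewhere.

If we make this change on finitely many components, the gluing lemma gives a quasiconformal map with the same dilatation as $\psi$. These maps converge pointwise. So the full extension is quasiconformal, and it commutes with $f$ on $\overline{Y^+}$.

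The map $\chi=\tilde h^+\circ\psi\circ(h^+)^{-1}$ satisfies $\chi\circ F=\tilde F\circ\chi$ on $\overline{E^+}$. Its dilatation is therefore at most $\hat k^-$ on $\hat E^-\cup h^+(B^+)$. The complement of this set is $h^+(\Lambda^+)$ up to a null set, and there $\chi$ is conformal almost everywhere by (O4). Thus $\chi$ is $\hat k^-$-quasiconformal, and $k^+\leq\hat k^-$. The other sign is symmetric.

\smallskip\noindent\textbf{Step 2: $\hat k^\pm\leq k^\pm$, with equality only if both equal one.}
The rings have the same modulus and rotation number. So there is a conformal conjugacy $\A\to\tilde\A$ that agrees with $\chi^+$ at one point of $\partial E^+$. By minimality it agrees with $\chi^+$ on all of $\partial E^+$. By (O3), it then agrees with $\chi^-$ on $\partial E^-$.

Glue this conjugacy to an extremal map on $E^\pm$. The result is a $k^\pm$-quasiconformal competitor for $\hat k^\pm$ that is conformal near $\partial\hat E^\pm$. By the frame mapping theorem, it can be extremal only if it is conformal.

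\smallskip
The two steps give
\[
k^+\leq\hat k^-\leq k^-\leq\hat k^+\leq k^+ ,
\]
so all four numbers equal one. Hence the map $\chi$ of Step 1 is a M\"obius transformation. It conjugates $F$ to $\tilde F$ on $E^+$, and therefore everywhere. The convergence $[F_t]\to[f]$ now follows from Theorem \ref{A}.
\end{proof}

\begin{remark}
Stretching the ring of an opening along its radial segments, and pulling this deformation back by the dynamics, produces openings of every modulus. So in the split case the classes $[F_t]$ form a single stretching ray, and Theorem \ref{B} says that this ray lands at $[f]$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $(F_t,h_t^\pm)$ and $(\tilde F_t,\tilde h_t^\pm)$ be the openings of $f$ and $\tilde f$ given by Theorem \ref{A}. The hypotheses imply that $\chi^\pm(\Lambda^\pm)=\tilde\Lambda^\pm$, and that $(\tilde F_t,\tilde h_t^\pm\circ\chi^\pm)$ is an opening of $f$ of modulus $t$. By Theorem \ref{B}, $[\tilde F_t]=[F_t]$. Moduli space is Hausdorff, so letting $t\to0$ gives $[\tilde f]=[f]$.
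\end{proof}

\end{document}
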